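\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\Tr}{Tr}

\title{Free Moment Laws from the Target Side}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bahr and Boschert proved that the free Gibbs law of a small even perturbation of the quadratic potential is a free moment law, that is, the image of another free Gibbs law under the cyclic gradient of its own potential. We give a short, self-contained proof by solving for the Legendre transform of that potential. The resulting equation has a single nonlinear term and involves only the given law. The proof also replaces evenness by the necessary condition that the law be centered, which answers a question of Bahr and Boschert. In one variable, a similar change of unknown gives a short proof of their theorem on free moment measures.
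\end{abstract}

\textbf{\textit{Keywords---}}Free Probability, Moment Measure, Free Gibbs Law, Legendre Transform, Schwinger--Dyson Equation

\section{Introduction}

The \emph{moment measure} of a convex function $u$ on $\R^n$ is the image of the Gibbs measure $\frac1Z e^{-u}dx$ under $\nabla u$. Cordero-Erausquin and Klartag \cite{CEK} showed that every centered probability measure not carried by a hyperplane arises in this way, and Santambrogio \cite{San} gave a second proof using entropy and optimal transport. Bahr and Boschert \cite{BB} carried the question over to free probability.

In that setting a random vector is a tuple $X=(X_1,\dots,X_n)$ of self-adjoint elements of a von Neumann algebra with a faithful normal tracial state $\tau$. Its \emph{law} is the functional $p\mapsto\tau(p(X))$ on non-commutative polynomials in $x=(x_1,\dots,x_n)$, which we also denote by $\tau$. The cyclic gradient $\D=(\D_1,\dots,\D_n)$, the difference quotients and the number operator act on a monomial $w$ of degree $|w|$ by
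\[
\D_jw=\sum_{w=ax_jb}ba,\qquad \partial_jw=\sum_{w=ax_jb}a\otimes b,\qquad \N w=|w|\,w.
\]
For tuples we write $(JP)_{ij}=\partial_jP_i$, $P\cdot Q=\sum_iP_iQ_i$ and $|P|^2=P\cdot P$. As in \cite[Section 3]{BB}, free Gibbs laws in several variables are the bounded solutions of the Schwinger--Dyson equation.

\begin{definition}
A tuple $X$ with law $\tau$ has a \emph{free Gibbs law} with potential $U$, a self-adjoint power series, if $\|X_i\|\le3$ for all $i$ and
\begin{equation}\label{SD}
\tau(\D U\cdot P)=(\tau\otimes\tau)\Tr JP\qquad\text{for all polynomial tuples }P.
\end{equation}
In that case the law of $\D U(X)$ is called a \emph{free moment law}.
\end{definition}

The main theorem of \cite{BB}, Theorem 3.1 there, says that the free Gibbs law of $\frac12|x|^2+W$ is a free moment law when $W$ is small and even. Its proof looks for the potential $U=\frac12|x|^2+V$ by solving
\begin{equation}\label{old}
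(\N-1)V+W(x+\D V)+\tfrac12|\D V|^2=(1\otimes\tau+\tau\otimes1)\Tr\log(1+J\D V)
\end{equation}
modulo constants and commutators. It draws on several lemmas of Guionnet and Shlyakhtenko \cite{GS} to derive and estimate this equation, and on a parity argument to avoid the kernel of $\N-1$. Moreover, $\tau$ in \eqref{old} is the free Gibbs law of $U$, so it depends on the unknown.

We solve instead for the Legendre transform $\frac12|x|^2+g$ of $U$, whose gradient transports in the opposite direction. The equation becomes
\begin{equation}\label{new}
(\N-1)g=W+(1\otimes\tau+\tau\otimes1)\Tr\log(1+J\D g),
\end{equation}
and now $\tau$ is the \emph{given} law. The composition and the quadratic term are gone, at the price of inverting one map close to the identity. We solve \eqref{new} modulo affine terms, and a constant test function shows that the linear error vanishes when $\tau$ is centered. This replaces the parity argument and settles the first question in \cite[Section 4]{BB}. The link between \eqref{new} and \eqref{SD} needs only the chain rule and the Leibniz rule, so no lemma of \cite{BB} or \cite{GS} is used.

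Passing to the Legendre transform is a standard device in the classical theory \cite{Don,Fathi}. Non-commutative Legendre transforms appear in \cite{GJNS,JLS}, and Diez \cite{Diez} applies the transform to the potentials constructed in \cite{BB} to obtain free Stein kernels. The trace-logarithm comes from Voiculescu's change of variables for free entropy \cite{Voi2}, and the idea of solving a free Monge--Amp\`ere equation by iteration on power series is from \cite{GS}. Jekel \cite{Jekel} solves a different, regularized, moment problem for types. We know of no other proof of the theorem of \cite{BB}, and of no earlier version without evenness.

Section 2 reproves the one variable theorem of \cite{BB}, with the quantile function as the unknown. Section 3, which is independent of it, proves the main theorem. The appendix supplies the known existence and uniqueness of free Gibbs laws, with our constants.

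\section{The Single Variable Case}

\subsection{Statement for One Variable}

In this section a \emph{potential} is a lower semicontinuous convex function $u:\R\to(-\infty,\infty]$ which is finite on some open interval and tends to $\infty$ at $\pm\infty$. For a probability measure $\rho$ with finite first moment, put
\[
L(\rho)=-\iint\log|x-y|\,d\rho(x)\,d\rho(y),\qquad H\rho(x)=\frac1\pi\,\mathrm{PV}\!\!\int\frac{d\rho(y)}{x-y}.
\]
The free Gibbs measure $\nu_u$ is defined by the following classical result.

\begin{proposition}[{\cite[Theorem I.1.3]{ST}}]\label{frostman}
For a potential $u$, the functional $L(\rho)+\int u\,d\rho$ has a finite minimum and a unique minimizer $\nu_u$. The support of $\nu_u$ is compact, and $u(x)-2\int\log|x-y|\,d\nu_u(y)$ is constant Lebesgue almost everywhere on it.
\end{proposition}

Let $\mathcal P_2$ be the set of probability measures with finite second moment, and let $T(\rho,\mu)$ be the supremum of $\int xy\,d\gamma$ over couplings $\gamma$ of $\rho$ and $\mu$.

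\begin{theorem}[{cf.\ \cite[Theorem 2.5]{BB}}]\label{one}
Let $\mu\in\mathcal P_2$ be centered, $\mu\ne\delta_0$. Then $\F(\rho)=L(\rho)+T(\rho,\mu)$ has a minimizer in $\mathcal P_2$, unique up to translation, and the following are equivalent:
\begin{enumerate}
\item[(i)] $\rho$ minimizes $\F$;
\item[(ii)] $\rho=\nu_u$ for a potential $u$ with $(u')_\#\rho=\mu$ and $\int xu'(x)\,d\rho=1$.
\end{enumerate}
Such a $\rho$ has compact support and a density in $L^3$, and $2\pi H\rho=u'$ almost everywhere on its support. The last condition in (ii) is automatic when $u$ is real valued, and $u$ can be chosen real valued when $\mu$ has compact support.
\end{theorem}

The statement in \cite{BB} has real valued $u$ and omits the last condition in (ii). Infinite values must be allowed when $\mu$ has unbounded support, since otherwise $u'$ is bounded on the support of $\nu_u$. The extra condition is then needed to exclude potentials such as $x^2/4$ on $[-1,1]$, extended by $\infty$.

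\subsection{The Functional in Quantile Coordinates}

We identify a measure of finite first moment with its quantile function, a nondecreasing $q\in L^1(0,1)$. Let $m$ be the quantile function of $\mu$. The monotone coupling is optimal on the line, so
\begin{equation}\label{Fq}
\F(q)=-2\iint_{s<t}\log\big(q(t)-q(s)\big)\,ds\,dt+\int_0^1qm.
\end{equation}
Fix $t_0\in(0,1)$ with $m\le0$ on $(0,t_0)$ and $m\ge0$ on $(t_0,1)$. Since $(q-q(t_0))m\ge0$ and $\int m=0$, formula \eqref{Fq} defines $\F(q)\in(-\infty,\infty]$ for all nondecreasing $q\in L^1$, and adding a constant to $q$ does not change it. We minimize over this larger class. The minimizer will turn out to be bounded, hence in $\mathcal P_2$.

By \eqref{Fq}, $L$ and $\F$ are convex in $q$, and strictly so modulo constants where they are finite. This is displacement convexity \cite{McCann,Blower}, and it proves the uniqueness assertion.

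\subsection{Minimizing the Functional}

\begin{proof}[Proof of Theorem \ref{one}]
\emph{Existence.} Normalize $q(t_0)=0$. Choose $\delta<\min(t_0,1-t_0)$, $\delta>0$, with $|m|\ge\delta$ on $(0,\delta)\cup(1-\delta,1)$. Monotonicity of $q$ gives $\int qm\ge\delta^2\|q\|_1$. In
\[
\F(q)=\iint\log\frac{(1+|q(s)|)(1+|q(t)|)}{|q(s)-q(t)|}\,ds\,dt+\int qm-2\int\log(1+|q|)
\]
the first two integrands are nonnegative, so $\F(q)\ge\delta^2\|q\|_1-2\log(1+\|q\|_1)$. As $\F\not\equiv\infty$, a minimizing sequence is bounded in $L^1$, and by Helly's theorem a subsequence converges pointwise. The last integral converges because its integrands are bounded in $L^2$, and Fatou's lemma applies to the other two. The limit is therefore a minimizer.

Let $q$ be a minimizer, with measure $\rho$. If $f$ has a bounded continuous derivative, then $q+\ep f(q)$ is nondecreasing for small $|\ep|$. Differentiating at $\ep=0$ gives
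\begin{equation}\label{SD1}
\int f(q)\,m=\iint\frac{f(x)-f(y)}{x-y}\,d\rho(x)\,d\rho(y),\qquad\text{in particular}\quad\int qm=1.
\end{equation}

\emph{(i) implies (ii).} Since $L(q)<\infty$, the function $q$ is strictly increasing, so the distribution function $R$ of $\rho$ satisfies $R(q(t))=t$. Extend $m$ to $[0,1]$ by its limits, which may be infinite, and put $u(x)=\int_{q(t_0)}^xm(R(y))\,dy$. This is a potential, real valued if $m$ is bounded, and $m(t)$ is a subgradient of $u$ at $q(t)$. Hence $u'(q)=m$ off a countable set, so $(u')_\#\rho=\mu$ and $\int xu'\,d\rho=1$. The function $u(q)$ is integrable, as it lies between $\min u$ and $(q-q(t_0))m$. For any quantile function $p\in L^1$ we have $u(p)-u(q)\ge m(p-q)$, and so
\[
\Big(L(p)+\int u(p)\Big)-\Big(L(q)+\int u(q)\Big)\ge\F(p)-\F(q)\ge0.
\]
Thus $\rho=\nu_u$. In particular $\rho$ has compact support.

\emph{(ii) implies (i).} Let $\rho=\nu_u$ have quantile function $q$, and let $(u')_\#\rho=\mu$, so that $u'(q)=m$ almost everywhere. After a translation, $u$ is finite near $0$. Let $p$ be a minimizer of $\F$, which we now know to be bounded. Choose $\lambda\ge1$ such that $u(p/\lambda)$ is bounded, taking $\lambda=1$ if $u$ is real valued. The convex combination $q_\ep=(q+\ep p)/(1+\lambda\ep)$ of $q$ and $p/\lambda$ satisfies
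\[
L(q_\ep)\le\frac{L(q)+\ep L(p)}{1+\ep}+\log\frac{1+\lambda\ep}{1+\ep},\qquad
\frac{d}{d\ep}\Big|_{0^+}\int u(q_\ep)=\int m(p-\lambda q),
\]
the first by convexity and scaling, the second by monotone convergence. Minimality of $\nu_u$ now gives
\[
0\le\F(p)-\F(q)+(\lambda-1)\Big(1-\int qm\Big).
\]
So $q$ minimizes $\F$ if $\int qm=1$ or if $u$ is real valued. In the latter case $\int qm=1$ follows from \eqref{SD1}.

\emph{Regularity.} We use a known argument for finite free Fisher information; see \cite{Voi1} and \cite[Chapter 8]{MS}. Let $\Gamma(z)=\int(z-y)^{-1}d\rho(y)$. Taking $f(y)=(z-y)^{-1}$ in \eqref{SD1} gives $\Gamma(z)^2=\int u'(y)(z-y)^{-1}d\rho(y)$. Write $\Gamma(x+i\ep)=\alpha(x)-i\pi\rho_\ep(x)$, where $\rho_\ep=k_\ep*\rho$ and $k_\ep$ is the Poisson kernel. Imaginary parts give $2\alpha\rho_\ep=k_\ep*(u'\rho)$, so $4\alpha^2\rho_\ep\le k_\ep*((u')^2\rho)$ by Cauchy--Schwarz. By Cauchy's theorem $\int\Gamma(x+i\ep)^3dx=0$, whence
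\[
\pi^2\int\rho_\ep^3\,dx=3\int\alpha^2\rho_\ep\,dx\le\frac34\int x^2\,d\mu.
\]
Letting $\ep\to0$ shows that $\rho$ has a density in $L^3$. Then $\int\log|x-y|\,d\rho(y)$ is locally absolutely continuous, with derivative $\pi H\rho\in L^3$. An absolutely continuous function has zero derivative almost everywhere on a level set, so Proposition \ref{frostman} gives $u'=2\pi H\rho$ almost everywhere on the support.
\end{proof}

\section{The Multivariable Case}

Let $\A_r$ be the Banach algebra of non-commutative power series with the norm $\|\sum_wc_ww\|_r=\sum_w|c_w|r^{|w|}$. The norm of a tuple or a matrix will mean the sum of the norms of its entries. Throughout, $C=17/4$, which is the radius used in \cite{BB}.

\begin{theorem}\label{main}
Let $W$ be a self-adjoint power series with $\omega:=\|W\|_C\le1/24$, and let $X$ have the free Gibbs law of $\frac12|x|^2+W$. Suppose that $W$ has only terms of even degree or, more generally, that $\tau(X_i)=0$ for all $i$. Then there is a self-adjoint $V$ with $\|V\|_4\le7\omega$ such that $\frac12|x|^2+V$ has a unique free Gibbs law, and if $Y$ has this law then $Y+\D V(Y)$ has the law of $X$.
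\end{theorem}

Centering is necessary, because \eqref{SD} with constant $P$ says that $\D U$ has mean zero. The statement presupposes the following fact, due in substance to Guionnet and Maurel-Segala \cite{GMS}; see also \cite{GS}. It is proved in the appendix.

\begin{proposition}\label{gibbs}
Let $W$ be self-adjoint. If $\|\D W\|_4<2$, then $\frac12|x|^2+W$ has at most one free Gibbs law. If $\|W\|_C\le1/24$, it has exactly one, and this law satisfies $\|X_i\|\le2+\|W\|_C$.
\end{proposition}

We need a little notation. Tensors multiply by $(a\otimes b)(c\otimes d)=ac\otimes db$, act by $(a\otimes b)\#c=acb$, and carry the submultiplicative norms
\[
\Big\|\sum c_{v,w}\,v\otimes w\Big\|_{r,s}=\sum|c_{v,w}|\,r^{|v|}s^{|w|}.
\]
Let $s<r$. Checking on monomials, with $\sum_{j<k}r^js^{k-1-j}\le r^k/(r-s)$, we get
\begin{gather}
\|\D p\|_r\le\frac{\|\N p\|_r}{r},\qquad \|JP\|_{r,s},\ \|JP\|_{s,r}\le\frac{\|P\|_r}{r-s},\label{est}\\
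\|P(a)-P(b)\|\le\frac{\|P\|_r}{r-s}\,\|a-b\|,\label{lip}
\end{gather}
where $a,b$ are tuples in a unital Banach algebra with entries of norm at most $s$.

For $h\in\A_4^n$, let $\delta_hp=\sum_j\partial_jp\,\#\,h_j$ be the derivation sending $x_j$ to $h_j$. It acts on tensors by the Leibniz rule, and on tuples and matrices entrywise. By \eqref{est}, both $\delta_h$ and $J$ are continuous from radius $4$ to radius $3$, where any free Gibbs law $\tau$ is continuous. This extends \eqref{SD} to $P\in\A_4^n$, and it extends the algebraic identities below from polynomials to series. Since $\tau$ is a trace,
\begin{equation}\label{cyc}
\tau(\delta_hp)=\tau(\D p\cdot h).
\end{equation}
Finally, put
\[
\theta=(\tau\otimes\tau)\Tr,\qquad \Lambda(\varphi)=(1\otimes\tau+\tau\otimes1)\Tr\log(1+J\varphi).
\]

The proof has three steps: we change variables in \eqref{SD}, solve \eqref{new}, and take the Legendre transform. The first is a form of the transformation rule found in \cite{GS,JLS}.

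\begin{lemma}\label{change}
Let $\tau$ be a free Gibbs law with potential $Q\in\A_4$. Let $G=x+\varphi$, where $\varphi\in\A_4^n$ and $\|J\varphi\|_{4,4}<1$. For a polynomial tuple $P$, put $h=(JG)^{-1}\#P(G)\in\A_4^n$. Then $\delta_hG=P(G)$ and
\[
\theta\big((JP)(G)\big)=\tau\big(\delta_h(Q+\Lambda(\varphi))\big).
\]
\end{lemma}

\begin{proof}
We have $P(G)=JG\#h=\delta_hG$. Applying $J$ gives
\[
(JP)(G)\,JG=\delta_h(JG)+JG\,Jh.
\]
The left side is the chain rule. On the right, the difference quotient falls either on an original letter of $G$ or on the inserted copy of $h$. Multiply by $(JG)^{-1}$ and apply the trace $\theta$:
\[
\theta\big((JP)(G)\big)=\theta\big((JG)^{-1}\delta_h(JG)\big)+\theta(Jh).
\]
The last term is $\tau(\delta_hQ)$ by \eqref{SD} and \eqref{cyc}. With $K=J\varphi$ we have $\theta(\delta_h(K^k))=k\,\theta(K^{k-1}\delta_hK)$, so the other term is $\theta(\delta_h\log(1+K))$. This equals $\tau(\delta_h\Lambda(\varphi))$, because $(\tau\otimes\tau)(\delta_h(a\otimes b))=\tau(\delta_ha)\tau(b)+\tau(a)\tau(\delta_hb)$.
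\end{proof}

For the rest of this section, $W$ and $X$ are as in Theorem \ref{main} and $\tau$ is the law of $X$.

\begin{lemma}\label{solve}
There are a self-adjoint $g$, a vector $a\in\R^n$ and $c\in\R$ such that
\begin{equation}\label{KE}
(\N-1)g+a\cdot x+c=W+\Lambda(\D g),
\end{equation}
with $\|g\|_C\le6\omega$ and $\|\D g\|_C\le\frac{48}{17}\omega\le\frac2{17}$.
\end{lemma}

\begin{proof}
Consider self-adjoint series with no terms of degree $0$ or $1$, with the complete norm $[g]=\|(\N-1)g\|_C$. Since $k\le2(k-1)$ for $k\ge2$, \eqref{est} gives
\[
\|\D g\|_C\le\tfrac8{17}[g],\qquad\|J\D g\|_{C,3},\ \|J\D g\|_{3,C}\le\tfrac{32}{85}[g].
\]
The maps $1\otimes\tau$ and $\tau\otimes1$ are contractive from these two tensor norms to $\A_C$, and $K\mapsto\log(1+K)$ is $(1-r)^{-1}$-Lipschitz on the ball of radius $r<1$. So on the ball $[g]\le\frac14$ the map $g\mapsto\Lambda(\D g)\in\A_C$ has Lipschitz constant at most
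\[
2\cdot\tfrac{32}{85}\cdot\big(1-\tfrac8{85}\big)^{-1}=\tfrac{64}{77}<\tfrac56 .
\]
It vanishes at $0$. Its values are self-adjoint, because the entries of $J\D g$, and hence those of its powers, are fixed by the multiplicative involution $v\otimes w\mapsto w^*\otimes v^*$.

Let $\Pi$ delete the terms of degree $0$ and $1$. As $\omega+\frac56\cdot\frac14\le\frac14$, the map
\[
g\mapsto(\N-1)^{-1}\Pi\big(W+\Lambda(\D g)\big)
\]
is a contraction of the ball into itself. Its fixed point satisfies \eqref{KE} and $[g]\le\omega+\frac56[g]$, which gives the bounds.
\end{proof}

\begin{lemma}\label{legendre}
Let $g$ be as in Lemma \ref{solve}, and put $G=x+\D g$ and $Y=G(X)$. There is a self-adjoint $V$ with $\|V\|_4\le7\omega$, $\|\D V\|_4\le3\omega$ and $Y+\D V(Y)=X$.
\end{lemma}

\begin{proof}
By \eqref{lip}, $\D g$ is $\frac{16}{17}$-Lipschitz on tuples with entries of norm at most $4+\frac18$, so $G$ is injective on such tuples. For the same reason $f\mapsto-(\D g)(x+f)$ is a contraction of the set of self-adjoint tuples with $\|f\|_4\le\frac18$. Its fixed point has $\|f\|_4\le\|\D g\|_C\le3\omega$, and $F=x+f$ satisfies $G(F)=x$. Since $\|Y_i\|\le2+4\omega<3$, we may evaluate at $Y$ to get $G(F(Y))=Y=G(X)$. Hence $F(Y)=X$.

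Put $V=-\frac12|f|^2-g(F)$, so that $\|V\|_4\le7\omega$. The chain rule for cyclic gradients reads $\D(p(F))=(JF)^t\#(\D p)(F)$, where $t$ transposes the matrix and swaps the two tensor factors. As $(\D g)(F)=-f$,
\[
\D V=-(Jf)^t\#f+(1+Jf)^t\#f=f.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $W$ is even, then $-X$ also satisfies \eqref{SD}, so it has the law of $X$ by uniqueness. Thus $\tau(X_i)=0$ in either case.

Take $g,a,G,Y,V$ from the last two lemmas. By \eqref{est}, $\|J\D g\|_{4,4}\le\frac8{17}$, so Lemma \ref{change} applies with $Q=\frac12|x|^2+W$ and $\varphi=\D g$. Let $P$ and $h$ be as in that lemma. The series $\N g$ and $x\cdot\D g$ differ by cyclic rotations of monomials, so they have the same cyclic gradient. By \eqref{cyc},
\[
\tau\big(\delta_h(\N-1)g\big)=\tau\big(\delta_h(x\cdot\D g)\big)-\tau(\D g\cdot h)=\tau(x\cdot\delta_h\D g).
\]
Therefore Lemma \ref{change} and \eqref{KE} give
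\begin{align}
\theta\big((JP)(G)\big)&=\tau\Big(\delta_h\big(\tfrac12|x|^2+(\N-1)g+a\cdot x\big)\Big)\notag\\
&=\tau(x\cdot\delta_hG)+\tau(a\cdot h)=\tau\big(x\cdot P(G)\big)+\tau(a\cdot h).\label{final}
\end{align}

First take the constant tuple $P=a$. Then $JP=0$ and $\tau(x\cdot a)=0$, so $\tau(a\cdot h)=0$. Here $h=a+E\#a$, where $E=(JG)^{-1}-1$ has $\|E\|_{4,4}\le\frac89$. It follows that $|a|^2=|\tau(a\cdot(E\#a))|\le\frac89|a|^2$, so $a=0$.

Since $X=Y+\D V(Y)$, equation \eqref{final} now reads
\[
(\tau\otimes\tau)\Tr\big((JP)(Y)\big)=\tau\big((Y+\D V(Y))\cdot P(Y)\big)\qquad\text{for all }P.
\]
The $Y_i$ are self-adjoint with norm less than $3$, so $Y$ has a free Gibbs law with potential $\frac12|x|^2+V$. It is the only one, by Proposition \ref{gibbs}, and its image under $x+\D V$ is the law of $X$.
\end{proof}

The constants do not depend on $n$. The entries of $X$ and $Y$ have norm at most $2+4\omega$, so for small $\omega$ the cutoff $3$ may be replaced by any number in $(2,3]$, as in \cite{BB}.

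The theorem also applies to every sufficiently small $W$ after recentering. Indeed $b_i=\tau(X_i)=-\tau(\D_iW)$ is small, and $X-b$ has the free Gibbs law of $\frac12|x|^2+b\cdot x+W(x+b)$. So the law of $X-b$ is a free moment law whenever $W$ is self-adjoint and $\|W\|_5$ is small enough.

\section{Open Questions}

Section 3 remains perturbative. It would be interesting to solve \eqref{new} for all centered free Gibbs laws with uniformly convex potential. Formally, \eqref{new} is the Euler--Lagrange equation of the functional $G\mapsto\tau(x\cdot G)-\theta(\log JG)$ on cyclic gradients with positive Jacobian, which is the counterpart of \eqref{Fq}. We do not know a space of maps on which it has a sufficiently regular minimizer. We have also not addressed the question in \cite{BB} of whether the classical moment potentials of matrix models converge to the free ones.

\appendix
\section{Free Gibbs Laws Near the Semicircular Law}

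We prove Proposition \ref{gibbs}. Uniqueness follows the argument of \cite{GMS}. Existence follows that of \cite{GS}, shortened by Lemma \ref{change}, whose proof did not use the proposition.

\emph{Uniqueness.} Given two free Gibbs laws, let $d=\sup_w4^{-|w|}|\tau(w)-\tau'(w)|$, which is finite. By \eqref{SD}, $\tau(x_iw)=(\tau\otimes\tau)(\partial_iw)-\tau(\D_iW\,w)$, and likewise for $\tau'$. Subtracting, for $|w|=k$,
\[
|\tau(x_iw)-\tau'(x_iw)|\le2d\sum_{j<k}4^j3^{k-1-j}+d\,4^k\|\D W\|_4\le d\,4^k\big(2+\|\D W\|_4\big).
\]
Thus $4d\le(2+\|\D W\|_4)d$, and $d=0$ if $\|\D W\|_4<2$. This covers $\omega=\|W\|_C\le1/24$, because $\|\D W\|_4\le4\omega$.

\emph{Existence.} Let $\tau$ be the law of a free semicircular tuple $S$. It satisfies \eqref{SD} for $\frac12|x|^2$, and $\|S_i\|=2$. Put $B=33/8$ and $G=x+\D g$. For self-adjoint $g$ without constant term, consider the equation
\[
\N g=\Lambda(\D g)-\tfrac12|\D g|^2-W(G)\qquad\text{modulo constants}
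\]
on the ball $\|\N g\|_B\le\frac14$. By \eqref{est}, $\|\D g\|_B\le\frac14\|\N g\|_B$, and the $(B,2)$ and $(2,B)$ norms of $J\D g$ are at most $\frac18\|\N g\|_B$. In particular $\|G_i\|_B\le C-\frac1{16}$. As functions of $\N g\in\A_B$, the three terms on the right therefore have Lipschitz constants at most $\frac8{31}$, $\frac1{64}$ and, by \eqref{lip}, $4\omega$. These add up to less than $\frac12$, and at $g=0$ the right side has norm at most $\omega$. So there is a solution with $\|\N g\|_B\le2\omega$. It has $\|\D g\|_B\le\omega/2$ and $\|J\D g\|_{4,4}\le4\omega<1$.

Let $U=\frac12|x|^2+W$. By the equation, $\frac12|x|^2+\Lambda(\D g)$ and $U(G)$ have the same cyclic gradient. Lemma \ref{change} gives
\[
\theta\big((JP)(G)\big)=\tau\big(\delta_h(U(G))\big)=\tau\big((\D U)(G)\cdot P(G)\big).
\]
Hence $X=G(S)$ has a free Gibbs law with potential $U$, and $\|X_i\|\le2+\omega$. \qed

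\end{document}
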